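\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title[]{Every finite axiomatization of arithmetic defines a satisfaction class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ryll-Nardzewski (1952), $\PA$ (Peano Arithmetic) has no
consistent finitely axiomatized extension in its own language. Kleene (1952)
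showed that finite axiomatizations become available once a satisfaction
predicate is added. Our main result (Theorem 4.2) gives a converse: every
finitely axiomatized theory that contains $\PA$, whatever its additional
vocabulary, defines a predicate for which it proves all the uniform Tarski
biconditionals of arithmetic. This predicate is a disjunctively correct
satisfaction class on a definable initial segment that includes the standard
numbers. Satisfaction is likewise definable in finitely axiomatized extensions
of $\ZF$, and of elementary arithmetic with local reflection. We also obtain an
exact criterion: an extension of $\PA$ in a finite language defines
satisfaction iff $\PA$ follows from its theorems of some bounded quantifier
complexity.
\end{abstract}

\maketitle

\heading{1.~INTRODUCTION}

A satisfaction class on a model of $\PA$ makes it possible to speak about all
arithmetical formulae at once. One of the oldest uses of this device is to
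replace an axiom scheme by a single sentence. Instead of listing the instances
of induction, one lays down Tarski's compositional clauses and declares that
every instance is satisfied. In this way Kleene \cite{Kleene}, and then Craig
and Vaught \cite{CV}, obtained finite axiomatizations, in larger languages, of
a wide class of theories. Some new vocabulary is certainly needed.
Ryll-Nardzewski \cite{RN} showed that no consistent arithmetical sentence
implies $\PA$, Rabin \cite{Rabin} extended this to sets of sentences of bounded
complexity, and Montague \cite{Montague} treated set theory and other theories
with full induction.\medskip

A good deal is now known about the strength of Tarski's clauses. By the work of
Kotlarski, Krajewski, and Lachlan \cite{KKL}, the compositional theory
$\mathsf{CT}^{-}[\PA]$ is conservative over $\PA$. It is not finitely
axiomatizable \cite[Corollary 4.4]{Enayat}. On the other hand, Enayat and
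Pakhomov \cite{EP} showed that the compositional clauses over
$\EA=\mathrm{I}\Delta_{0}+\mathsf{Exp}$, together with the axiom of disjunctive
correctness, form a finite theory that proves both $\PA$ and its consistency.
Enayat \cite{Enayat} then showed that disjunctive correctness can be had
conservatively if it is demanded only on a cut, and that the cut can be taken
arbitrarily high. In all of this work a satisfaction class is postulated, and
one asks how much arithmetic follows. Here we go in the opposite
direction.\medskip

There are finite axiomatizations that make no mention of truth. The familiar
ones are $\ACA$ and G\"{o}del-Bernays class theory $\mathsf{GB}$, but Mostowski
\cite{Mostowski} discovered that theories of this kind nevertheless
\textit{define} a satisfaction predicate for their first order part (see
\cite{Bridge} for a recent account). Other examples look still less semantical.
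For instance, add to $\EA$ the statement that each map $g(a,\cdot)$ is an
automorphism that fixes every $x\leq a$ and has a bounded set of fixed points
(compare \cite{Auto}). The least witnesses of formulae with parameters below
$a$ are then fixed by $g(a,\cdot)$, hence bounded, and this lets one climb from
$\mathrm{I}\Sigma_{n}$ to $\mathrm{I}\Sigma_{n+1}$. So it is natural to ask:

\begin{center}
\textit{Must every finitely axiomatized extension of $\PA$ define truth for
arithmetic?}
\end{center}

\noindent We believe that this question is due to Visser. We know of no
previous answer, even if one asks only for the biconditionals for sentences.
The question bears on the deflationist thesis that the purpose of truth is to
express generalizations, since it asks whether anything else could serve that
purpose.\medskip

We show that the answer is positive (Theorem 4.2 and Corollary 4.3). The
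predicate that we obtain satisfies the \textit{uniform} biconditionals, and it
is defined without parameters. No induction is assumed for the new symbols.
Finite axiomatizability can be weakened to axiomatizability by sentences of
bounded quantifier complexity in a finite language, and $\PA$ can be replaced
by $\ZF$, second order arithmetic, or any other theory with sequence coding and
full induction. In this form the theorem has a converse, which yields a
characterization of the theories that define satisfaction (Theorem 4.5). The
extension may also have new objects, such as classes, provided that it can code
finite sets of them. This proviso is automatic when there are no new objects,
and otherwise it cannot be omitted (Theorem 6.1).\medskip

In Section 5 we specialize to arithmetic. We show that a finitely axiomatized
theory defines satisfaction as soon as it proves the local reflection scheme
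for $\EA$ (Theorem 5.1). Thus the soundness of $\EA$, even sentence by
sentence, cannot be derived from finitely many axioms without a truth
predicate. We also show that satisfaction classes with approximate disjunctive
correctness are present in all models of all finite axiomatizations of $\PA$
(Corollary 5.2), and that each such model defines either an expansion to $\ACA$
or an inductive satisfaction class (Theorem 5.3).\medskip

The closest earlier work is that of \L e\l yk and Wcis\l o \cite{LW}. They
derive the definability of truth predicates from model-theoretic properties of
a theory, such as the property that every inclusion between its models is
elementary for the base language. Pakhomov and Visser \cite{PV} showed that
$\PA$ has no weakest finitely axiomatized conservative extension, and Gruza and
\L e\l yk \cite{GL} studied the finite theories that do define truth. When
there are no new symbols, our theorem combines with Tarski's undefinability
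theorem to give the classical results quoted in the first paragraph, as well as
a fact about definable cuts that follows from Visser's small-is-very-small
principle \cite{Visser}; see Remark 4.4.\medskip

The proof has two stages. The first, which is the new one, shows that in every
model of the extension the entire quantifier hierarchy of the base language
collapses to one level of the hierarchy of the larger language. It uses the
form of Herbrand's theorem due to Kraj\'{\i}\v{c}ek, Pudl\'{a}k, and Takeuti
\cite{KPT}, followed by a maximality argument in the spirit of the nonspeedup
theorem of recursion theory \cite{BGGO}. The second stage turns the collapse
into a satisfaction predicate by the methods of Vaught \cite{Vaught} and
Mostowski \cite{Mostowski}. A step of this kind is also used in \cite{LW}.

\heading{2.~PRELIMINARIES}

This section fixes our terminology and records two known tools.

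\heading{2.1.~Base Theories and Their Extensions}

\entry{2.1.1.~Definition.}We work in first order logic with equality, with
$\lnot$, $\vee$, and $\exists$ as primitives.

\begin{enumerate}
\item[\textbf{(a)}] An $\exists_{k}$-\textit{formula} consists of $k$
alternating, possibly empty, blocks of quantifiers, the first of which is
existential, followed by a quantifier-free matrix. Bounded quantifiers are
counted like any others. We keep $\Delta_{n}$ and $\Sigma_{n}$ for the usual
arithmetical hierarchy.

\item[\textbf{(b)}] A theory is \textit{restricted} if its language is finite
and, for some $k$, it can be axiomatized by $\exists_{k}$-sentences. In
particular, finitely axiomatized theories are restricted.
\end{enumerate}

\entry{2.1.2.~Definition.}A \textit{base theory} is a theory $\B$ whose
language $\cL_{\B}$ is finite and includes a unary predicate $\mathsf{N}$, the
symbols $0,1,+,\cdot,<$, and a binary function symbol written $(s)_{i}$, and
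which proves the following.

\begin{enumerate}
\item[\textbf{(B1)}] $\mathsf{N}$, with $0,1,+,\cdot,<$, is the nonnegative
part of a discretely ordered ring.

\item[\textbf{(B2)}] For all $s$ and $x$, and all $n\in\mathsf{N}$, there is
$s'$ such that $(s')_{n}=x$ and $(s')_{i}=(s)_{i}$ for all $i\in\mathsf{N}$
with $i<n$.
\end{enumerate}

\noindent $\B$ is \textit{inductive} if it also proves induction over
$\mathsf{N}$ for all $\cL_{\B}$-formulae. We identify each $n\in\omega$ with
its numeral. By (B2), every finite list $x_{0},\dots,x_{r-1}$ of elements of a
model of $\B$ has the form $(s)_{0},\dots,(s)_{r-1}$.

\entry{2.1.3.~Remark.}Adding finitely many explicit definitions to a theory
does not affect any of the properties studied here, so we do it without
comment. With this understanding $\EA$ is a base theory, and $\PA$, $\ZF$,
Zermelo set theory, second order arithmetic, and Kelley-Morse class theory are
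inductive base theories.

\entry{2.1.4.~Definition.}Let $\B$ be a base theory, and let
$\cL\supseteq\cL_{\B}$ be a finite language with a further unary predicate
$\mathsf{D}$.

\begin{enumerate}
\item[\textbf{(a)}] The relativization $\varphi^{\mathsf{D}}$ of an
$\cL_{\B}$-formula leaves atomic formulae unchanged and commutes with the
connectives. If $\overline{x}$ lists the free variables of $\exists y\,\theta$,
then
\[
(\exists y\,\theta)^{\mathsf{D}}:=\exists y\,\bigl(\mathsf{D}(\overline{x})
\wedge\mathsf{D}(y)\wedge\theta^{\mathsf{D}}\bigr),
\]
where $\mathsf{D}(\overline{x})$ says that every entry of $\overline{x}$ is in
$\mathsf{D}$. For arguments in $\mathsf{D}$ this is the usual relativization.

\item[\textbf{(b)}] An $\cL$-theory $\U$ is an \textit{extension} of $\B$ if it
proves that $\mathsf{D}$ is closed under the constants and functions of
$\cL_{\B}$, and proves $\sigma^{\mathsf{D}}$ for each axiom $\sigma$ of $\B$.
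If $\cA\models\U$, the model $\cM$ of $\B$ with universe $M=\mathsf{D}^{\cA}$
is the \textit{base part} of $\cA$.

\item[\textbf{(c)}] $\U$ \textit{codes finite sets} by means of a formula
$x\mathrel{\varepsilon}y$ if for each $n\in\omega$ it proves
\[
\forall x_{0}\dots\forall x_{n-1}\,\exists y\,\forall x\,
\Bigl(x\mathrel{\varepsilon}y\leftrightarrow\bigvee_{i<n}x=x_{i}\Bigr).
\]
\end{enumerate}

\noindent Extensions in the ordinary sense are those in which $\mathsf{D}$
holds of everything. \textit{These always code finite sets}: let
$x\mathrel{\varepsilon}y$ say that $(y)_{0}\in\mathsf{N}$ and $x=(y)_{i+1}$ for
some $i\in\mathsf{N}$ below $(y)_{0}$. Sequential theories, such as $\ACA$ and
$\mathsf{GB}$, also code finite sets.\medskip

Our argument needs less than full induction. The next definition isolates what
it does need.

\entry{2.1.5.~Definition.}An $\cL_{\B}$-formula $\iota(x)$ with one free
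variable is \textit{progressive} if
\[
\B\vdash\iota(0)\wedge\forall x\in\mathsf{N}\,
\bigl(\iota(x)\rightarrow\iota(x+1)\bigr).
\]
An $\cL$-formula $J(x)$ is a \textit{minorant} for an extension $\U$ of $\B$ if
$\U\vdash J(n)$ for every $n\in\omega$, and for every progressive $\iota$,
\[
\U\vdash\forall x\,\bigl(J(x)\rightarrow\mathsf{D}(x)\wedge\mathsf{N}(x)\wedge
\iota^{\mathsf{D}}(x)\bigr).
\]
If $\B$ is inductive, then $\mathsf{D}(x)\wedge\mathsf{N}(x)$ is a minorant for
every extension of $\B$.\medskip

We shall use the following form of Herbrand's theorem, whose short proof we
recall.

\entry{2.1.6.~Theorem.}(Kraj\'{\i}\v{c}ek-Pudl\'{a}k-Takeuti \cite{KPT})
\textit{Suppose $T$ is a universal theory in a countable language, $\rho$ is
quantifier-free, $\overline{u}$ is nonempty, and
$T\vdash\forall\overline{u}\,\exists s\,\forall\overline{z}\,
\rho(\overline{u},s,\overline{z})$. Then there are terms $t_{0}(\overline{u})$,
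$t_{1}(\overline{u},\overline{z}_{0})$, \dots,
$t_{m}(\overline{u},\overline{z}_{0},\dots,\overline{z}_{m-1})$ such that}
\[
T\vdash\forall\overline{u}\,\forall\overline{z}_{0}\dots\forall\overline{z}_{m}\,
\bigvee_{j\leq m}\rho(\overline{u},t_{j},\overline{z}_{j}).
\]

\noindent\textbf{Proof.}~Regard
$\overline{u},\overline{z}_{0},\overline{z}_{1},\dots$ as new constants. List
the closed terms as $t_{0},t_{1},\dots$, with repetitions allowed, so that
$t_{j}$ mentions no $\overline{z}_{i}$ with $i\geq j$. If the conclusion fails,
then $T\cup\{\lnot\rho(\overline{u},t_{j},\overline{z}_{j}):j\in\omega\}$ has a
model by compactness. The values of the closed terms form a substructure that
satisfies $T$ and
$\forall s\,\exists\overline{z}\,\lnot\rho(\overline{u},s,\overline{z})$,
contrary to the hypothesis.\done

\heading{2.2.~Satisfaction Predicates}

A formula is \textit{unnested} if its atomic subformulae have the forms $x=y$,
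$P(\overline{x})$, or $f(\overline{x})=y$, with constants treated as $0$-ary
functions. Every formula can be effectively rewritten in this form, and we
assume that this is done before it is coded. Since recursive functions are
representable under (B1), nothing depends on this convention. The variables are
$v_{0},v_{1},\dots$. We use a standard coding in which the code $\gn{\varphi}$
bounds the length of $\varphi$, the indices of its variables, and the codes of
its subformulae. We write $\varphi[s]$ for the result of substituting $(s)_{i}$
for each free variable $v_{i}$ of $\varphi$.

\entry{2.2.1.~Definition.}An extension $\U$ of $\B$ \textit{defines
satisfaction} if there is an $\cL$-formula $S(e,s)$ such that, for every
$\cL_{\B}$-formula $\varphi$, $\U$ proves the \textit{uniform Tarski
biconditional}
\[
\forall s\in\mathsf{D}\,\bigl(S(\gn{\varphi},s)\leftrightarrow
\varphi^{\mathsf{D}}[s]\bigr).
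\]

\entry{2.2.2.~Definition.}For a binary predicate $X$, the formula $\Comp(X,n)$
says that the following clauses hold for all $s$ and all formulae whose code
$e$ is at most $n$. Its quantifiers range over the base part. Subformulae and
indices of variables are quantified below $e$, and syntactic relations are
expressed by formulae that represent them under (B1).

\begin{itemize}
\item If $e=\gn{\varphi}$ for an atomic $\varphi$, then
$X(e,s)\leftrightarrow\varphi[s]$. (There is one such clause for each of the
finitely many unnested atomic forms.)

\item If $e=\gn{\lnot\varphi}$, then
$X(e,s)\leftrightarrow\lnot X(\gn{\varphi},s)$.

\item If $e=\gn{\varphi\vee\psi}$, then
$X(e,s)\leftrightarrow X(\gn{\varphi},s)\vee X(\gn{\psi},s)$.

\item If $e=\gn{\exists v_{i}\,\varphi}$, then $X(e,s)$ holds iff
$X(\gn{\varphi},s')$ holds for some $s'$ such that $(s')_{j}=(s)_{j}$ for all
$j\in\mathsf{N}$ with $j\leq e$ and $j\neq i$.
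\end{itemize}

\noindent Given an initial segment $I$ of the numbers of $\cM\models\B$, we
call $X$ a \textit{satisfaction class on} $I$ if $\Comp(X,n)$ holds for all
$n\in I$. For $\cM\models\PA$, an \textit{inductive satisfaction class} is a
satisfaction class $X$ on $\omega$ such that $(\cM,X)$ satisfies induction in
the expanded language.

\entry{2.2.3.~Remark.}Let $\cM\models\B$ and $n\in\omega$. The relation
\[
X_{n}=\{(\gn{\varphi},s):\gn{\varphi}\leq n\text{ and }\cM\models\varphi[s]\}
\]
is definable in $\cM$ by a finite disjunction. It satisfies $\Comp(X_{n},n)$,
by (B2) and the fact that every number below $n$ is standard. Conversely, an
external induction on formulae shows that any $X$ satisfying $\Comp(X,n)$
agrees with $X_{n}$ at all pairs $(\gn{\varphi},s)$ with $\gn{\varphi}\leq n$
and $s\in M$.\medskip

The next lemma is essentially due to Vaught \cite{Vaught}. We include the proof
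to make it clear that no induction is involved.

\entry{2.2.4.~Lemma.}\textit{Given a finite language $\cL$, an $\cL$-formula
$x\mathrel{\varepsilon}y$, and $k\geq1$, there is an $\cL$-formula
$R_{k}(p,x,y)$ with the following property. If $\cA$ is an infinite structure
in which $\varepsilon$ codes finite sets, then every binary relation defined in
$\cA$ by an $\exists_{k}$-formula with parameters is defined by
$R_{k}(p,\cdot,\cdot)$ for some $p\in A$.}\medskip

\noindent\textbf{Proof.}~Kuratowski's definition, read with $\varepsilon$,
gives codes for ordered pairs, and hence for tuples of any fixed length. A
tuple may have several codes, but a code determines its tuple. Call $f$ an
assignment on $V$ if for every $v\mathrel{\varepsilon}V$ there is exactly one
$a$ such that some $\varepsilon$-member of $f$ codes $(v,a)$. If $V$ has
finitely many $\varepsilon$-members, then every function from them into $A$ is
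given by an assignment.

Consider an $\exists_{k}$-formula. By enlarging its innermost block we may
assume that its matrix is a disjunction of conjunctions of unnested literals.
Represent its variables by distinct elements of $A$. Represent a conjunction by
a tuple that lists, for each unnested atomic form, the set of tuples of
variables at which that form is asserted, and the set at which it is denied.
Let $p$ list the two variables standing for $x$ and $y$, the set of the other
free variables, the assignment of the parameters to them, the sets
$V_{1},\dots,V_{k}$ of variables in the $k$ blocks, and the set of
conjunctions. The lengths of all these tuples depend only on $\cL$ and $k$.

Let $R_{k}(p,x,y)$ say that there is an assignment on $V_{1}$ such that for
every assignment on $V_{2}$, and so on, one of the conjunctions listed in $p$
has all of its literals satisfied. This is a single $\cL$-formula, since $\cL$
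is finite. It has the intended meaning for the above $p$, since all the sets
involved are finite.\done

\heading{3.~THE COLLAPSE THEOREM}

Throughout this section $\B$ is a base theory, $\U$ is an extension of $\B$
axiomatized by $\exists_{k}$-sentences, and $\cA$ is a model of $\U$ with base
part $\cM$.

The idea is as follows. Induction lets $\U$ prove that for any finite list of
instances of $\exists y\,\theta$ there is a sequence that supplies witnesses
for all the true ones. Theorem 2.1.6 converts the proof into a procedure that
proposes such sequences, and that can be refuted at most $m$ times, where $m$
is standard and does not depend on the list. We shall find $j\leq m$ such that
$j$ refutations occur for arbitrarily large lists, but $j+1$ refutations occur
for no sufficiently large list. For large lists, a record of $j$ refutations
then certifies that the next proposal is correct. This gives an
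\textit{existential} way of recognizing that $\exists y\,\theta$ is false.

\entry{3.1.~Definition.}A relation on $A$ is \textit{simple} if it is defined
in $\cA$ by an $\exists_{k+1}$-formula with parameters. An $\cL$-formula is
\textit{tame} if for each of its subformulae $\gamma$, including itself, both
$\gamma$ and $\lnot\gamma$ define simple relations.\medskip

Simple relations are closed under conjunction, disjunction, existential
quantification, and substitution of terms. Tame formulae are closed under
subformulae, Boolean combinations, and substitution of terms. All
$\exists_{k}$-formulae are tame, and therefore so are the axioms of $\U$.

\entry{3.2.~Lemma.}\textit{Suppose $\rho$ is tame, $\overline{u}$ is nonempty,
and $\U\vdash\forall\overline{u}\,\exists s\,\forall\overline{z}\,
\rho(\overline{u},s,\overline{z})$. Call $s$ correct for $\overline{u}$ if
$\cA\models\forall\overline{z}\,\rho(\overline{u},s,\overline{z})$. Then there
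are simple relations $C_{0},\dots,C_{m}$ such that:}

\begin{enumerate}
\item[\textbf{(a)}] \textit{For every $\overline{u}$ there is $s$ with
$C_{0}(\overline{u},s)$.}

\item[\textbf{(b)}] \textit{If $C_{j}(\overline{u},s)$ and $s$ is not correct
for $\overline{u}$, then $j<m$ and there is $s'$ with
$C_{j+1}(\overline{u},s')$.}
\end{enumerate}

\noindent\textbf{Proof.}~Expand $\cL$ by a relation symbol
$P_{\gamma}(\overline{x})$ for each tame formula $\gamma(\overline{x})$, and by
a function symbol $f_{\gamma}(\overline{x})$ for each tame $\gamma$ of the form
$\exists y\,\delta(\overline{x},y)$. Let $\U^{\ast}$ be the universal theory
with the following axioms:

\begin{itemize}
\item $P_{\gamma}\leftrightarrow\gamma$ for atomic $\gamma$;

\item $P_{\lnot\gamma}\leftrightarrow\lnot P_{\gamma}$ and
$P_{\gamma\vee\delta}\leftrightarrow P_{\gamma}\vee P_{\delta}$;

\item $P_{\delta}(\overline{x},y)\rightarrow P_{\gamma}(\overline{x})$ and
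$P_{\gamma}(\overline{x})\rightarrow
P_{\delta}(\overline{x},f_{\gamma}(\overline{x}))$, for tame
$\gamma=\exists y\,\delta$;

\item $P_{\sigma}$ for each axiom $\sigma$ of $\U$.
\end{itemize}

\noindent Since tame formulae are closed under subformulae, $\U^{\ast}$ proves
$P_{\gamma}\leftrightarrow\gamma$ for every tame $\gamma$. Hence it proves
$\U$, and so it proves
$\forall\overline{u}\,\exists s\,\forall\overline{z}\,
P_{\rho}(\overline{u},s,\overline{z})$. Let $t_{0},\dots,t_{m}$ be the terms
given by Theorem 2.1.6. Note that the expansions of $\cA$ to models of
$\U^{\ast}$ are exactly those in which each $P_{\gamma}$ is the relation
defined by $\gamma$ and each $f_{\gamma}$ is a Skolem function for $\gamma$.

Let $C_{j}(\overline{u},s)$ hold iff there are an expansion of $\cA$ to a model
of $\U^{\ast}$, and tuples $\overline{z}_{0},\dots,\overline{z}_{j-1}$ from
$A$, such that in this expansion
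\begin{equation}
s=t_{j}(\overline{u},\overline{z}_{0},\dots,\overline{z}_{j-1})\ \wedge\
\bigwedge_{i<j}\lnot\rho\bigl(\overline{u},
t_{i}(\overline{u},\overline{z}_{0},\dots,\overline{z}_{i-1}),
\overline{z}_{i}\bigr).\tag{$\ast$}
\end{equation}
Then (a) holds because such expansions exist. For (b), keep the expansion and
the tuples that witness $C_{j}(\overline{u},s)$, and choose $\overline{z}_{j}$
with $\lnot\rho(\overline{u},s,\overline{z}_{j})$. The choice of the terms
rules out $j=m$, and the value of $t_{j+1}$ is the required $s'$.

It remains to see that $C_{j}$ is simple. Condition $(\ast)$ depends on the
expansion only through the values of the finitely many subterms of
$t_{0},\dots,t_{j}$. Every finite partial Skolem function extends to a total
one. So a family $(w_{t})$ of elements of $A$, indexed by these subterms, is
their family of values in some expansion to a model of $\U^{\ast}$ iff the
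following conditions hold.

\begin{enumerate}
\item If $t$ is a variable, then $w_{t}$ is its given value. If
$t=g(q_{1},\dots,q_{l})$ with $g$ in $\cL$, then
$w_{t}=g(w_{q_{1}},\dots,w_{q_{l}})$.

\item If $t=f_{\gamma}(q_{1},\dots,q_{l})$ and
$t'=f_{\gamma}(q_{1}',\dots,q_{l}')$, and $w_{q_{i}}=w_{q_{i}'}$ for all $i$,
then $w_{t}=w_{t'}$.

\item If $t=f_{\gamma}(q_{1},\dots,q_{l})$ with $\gamma=\exists y\,\delta$,
then
$\gamma(w_{q_{1}},\dots,w_{q_{l}})\rightarrow
\delta(w_{q_{1}},\dots,w_{q_{l}},w_{t})$.
\end{enumerate}

\noindent These conditions, together with $(\ast)$ with $w_{t_{i}}$ in place of
$t_{i}$, form a Boolean combination of tame formulae. We obtain $C_{j}$ by
quantifying existentially over the $w_{t}$ and the $\overline{z}_{i}$.\done

\entry{3.3.~Theorem.}\textit{Suppose $\U$ has a minorant $J$ that is an
$\exists_{k}$-formula. Then every relation definable in $\cM$ is defined in
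$\cA$ by an $\exists_{k+1}$-formula with parameters.}\medskip

\noindent\textbf{Proof.}~We show by induction on the $\cL_{\B}$-formula
$\varphi$ that $\varphi^{\mathsf{D}}$ is tame. Only the quantifier step needs
an argument. So let $\varphi(\overline{x})=\exists y\,\theta(\overline{x},y)$,
where $\overline{x}=x_{0},\dots,x_{r-1}$, and suppose $\theta^{\mathsf{D}}$ is
tame. Then $\varphi^{\mathsf{D}}$ defines a simple relation, its proper
subformulae are tame, and it is false outside $M^{r}$. It therefore suffices to
show that the set
\[
Z=\{\overline{x}\in M^{r}:\cM\models\lnot\exists y\,\theta(\overline{x},y)\}
\]
is simple. The case $r=0$ is trivial, so assume $r>0$.\medskip

\noindent STAGE 1. Write $\overline{a}_{i}$ for the tuple of terms
$((a)_{i})_{0},\dots,((a)_{i})_{r-1}$, and consider
\[
\iota(n):=\forall a\,\exists s\,\forall i\,\forall y\,
\bigl(\mathsf{N}(i)\wedge i<n\wedge\theta(\overline{a}_{i},y)\rightarrow
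\theta(\overline{a}_{i},(s)_{i})\bigr).
\]
This formula is progressive. Indeed, $\iota(0)$ is vacuous. If $s$ works for
$a$ and $n$, choose $y$ with $\theta(\overline{a}_{n},y)$ if there is one, and
arbitrarily otherwise. Then use (B2) to place $y$ at position $n$ while keeping
the earlier entries of $s$.

Since $J$ is a minorant, $\U$ proves
$\forall n\,\forall a\,\exists s\,\forall i\,\forall y\,\rho$, where $\rho$ is
the implication with antecedent $J(n)\wedge\mathsf{D}(a)$ and consequent
\[
\mathsf{D}(s)\wedge\Bigl(\mathsf{D}(i)\wedge\mathsf{D}(y)\wedge\mathsf{N}(i)
\wedge i<n\wedge\theta^{\mathsf{D}}(\overline{a}_{i},y)\rightarrow
\theta^{\mathsf{D}}(\overline{a}_{i},(s)_{i})\Bigr).
\]
The formula $\rho$ is tame. Let $C_{0},\dots,C_{m}$ be given by Lemma 3.2, with
$\overline{u}=(n,a)$ and $\overline{z}=(i,y)$.\medskip

\noindent STAGE 2. Say that $(n,a)$ \textit{lists $\overline{x}$ at $i$} if
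$\cA$ satisfies
\[
J(n)\wedge\mathsf{D}(a)\wedge\mathsf{D}(i)\wedge\mathsf{N}(i)\wedge i<n\wedge
\overline{a}_{i}=\overline{x}.
\]
Say that $(n,a)$ \textit{covers} $F\subseteq M^{r}$ if it lists each member of
$F$ at some $i$. Below, ``finite'' has its external meaning. Every finite
$F\subseteq M^{r}$ is covered by some pair, by (B2) and the fact that $J$ holds
of the standard numbers. For a fixed finite $F$, the relation ``$(n,a)$ covers
$F$'' is simple, with the entries of the members of $F$ as parameters.

Let $j\leq m$ be the largest number with the following property:

\begin{enumerate}
\item[$(\dagger)$] Every finite subset of $M^{r}$ is covered by some $(n,a)$
such that $\exists s\,C_{j}(n,a,s)$.
\end{enumerate}

\noindent The number $0$ has this property by Lemma 3.2(a), so $j$ exists. If
$j<m$, fix a finite $F_{0}\subseteq M^{r}$ that is covered by no $(n,a)$ with
$\exists s\,C_{j+1}(n,a,s)$. If $j=m$, let $F_{0}=\varnothing$. In either case
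Lemma 3.2(b) gives:

\begin{enumerate}
\item[$(\ddagger)$] If $(n,a)$ covers $F_{0}$ and $C_{j}(n,a,s)$, then $s$ is
correct for $(n,a)$.
\end{enumerate}

We claim that $\overline{x}\in Z$ iff there are $n,a,s,i$ such that
\[
(n,a)\text{ covers }F_{0},\quad C_{j}(n,a,s),\quad
(n,a)\text{ lists }\overline{x}\text{ at }i,\quad\text{and}\quad
\lnot\theta^{\mathsf{D}}(\overline{x},(s)_{i}).
\]
Suppose first that such $n,a,s,i$ exist. Then $\overline{x}\in M^{r}$, and $s$
is correct by $(\ddagger)$. If some $y\in M$ satisfied
$\theta(\overline{x},y)$, then $(s)_{i}$ would do so as well. Hence
$\overline{x}\in Z$. Conversely, let $\overline{x}\in Z$. Applying $(\dagger)$
to $F_{0}\cup\{\overline{x}\}$ gives $n,a,s,i$ that meet the first three
conditions. By $(\ddagger)$, $s$ is correct, and in particular $s\in M$. Thus
$(s)_{i}\in M$, and the fourth condition holds because $\overline{x}\in Z$.

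All four conditions are simple. Therefore $Z$ is simple.\done

\entry{3.4.~Remark.}The number $j$ and the parameters $F_{0}$ depend on the
model and on the formula, and they are chosen from outside the model. This is
why no induction or collection is needed for the symbols of
$\cL\setminus\cL_{\B}$. Only the complexity bound $k+1$ is uniform, and that is
all the next section uses.

\heading{4.~THE SATISFACTION PREDICATE}

We now remove the parameters by quantifying over them, as Mostowski did with
classes.

\entry{4.1.~Definition.}Fix $\cL$ and an $\cL$-formula $\varepsilon$. With
$R_{k+1}$ as in Lemma 2.2.4, let
\[
S_{k}(e,s):=\exists p\,\bigl(\Comp(R_{k+1}(p,\cdot,\cdot),e)\wedge
R_{k+1}(p,e,s)\bigr).
\]

\entry{4.2.~Theorem.}\textit{Let $\U$ be an extension of a base theory $\B$
that codes finite sets by means of $\varepsilon$. Suppose $\U$ is axiomatized
by $\exists_{k}$-sentences and has a minorant that is an $\exists_{k}$-formula.
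Then for every $\cL_{\B}$-formula $\varphi$,}
\[
\U\vdash\forall s\in\mathsf{D}\,\bigl(S_{k}(\gn{\varphi},s)\leftrightarrow
\varphi^{\mathsf{D}}[s]\bigr).
\]

\noindent\textbf{Proof.}~Let $\cA$ be a model of $\U$ with base part $\cM$, let
$s\in M$, and put $n=\gn{\varphi}$. If $S_{k}(n,s)$ holds, then $(n,s)$ belongs
to some relation $X$ with $\Comp(X,n)$, so $\cM\models\varphi[s]$ by Remark
2.2.3.

Conversely, suppose $\cM\models\varphi[s]$. The relation $X_{n}$ of Remark
2.2.3 is definable in $\cM$. By Theorem 3.3 it is defined in $\cA$ by an
$\exists_{k+1}$-formula with parameters, so by Lemma 2.2.4 it is
$R_{k+1}(p,\cdot,\cdot)$ for some $p$. This $p$ witnesses $S_{k}(n,s)$. The
result now follows from the completeness theorem.\done

\entry{4.3.~Corollary.}\textit{Let $\B$ be $\PA$, $\ZF$, or any other inductive
base theory. Every restricted extension of $\B$ that codes finite sets defines
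satisfaction. In particular, every finitely axiomatized theory that proves all
the axioms of $\B$ defines satisfaction for $\cL_{\B}$.}\medskip

\noindent\textbf{Proof.}~The formula $\mathsf{D}(x)\wedge\mathsf{N}(x)$ is a
minorant. For the last sentence, let $\mathsf{D}$ hold of everything, so that
finite sets are automatically coded.\done

\entry{4.4.~Remark.}Suppose that $\mathsf{D}$ holds of everything and there are
no other new symbols. By Tarski's theorem, a consistent $\U$ then cannot define
satisfaction. So Corollary 4.3 implies that an inductive base theory has no
consistent restricted extension in its own language, which recovers the results
of Ryll-Nardzewski, Rabin, and Montague. Similarly, Theorem 4.2 implies that a
consistent restricted base theory has no definable cut that is provably
contained in all the others; compare \cite{Visser}. Thus these results can be
viewed as consequences of the undefinability of truth.\medskip

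Together with Kleene's idea, Theorem 4.2 characterizes the theories that define
satisfaction. In the next result there is no assumption on the complexity of
$\U$.

\entry{4.5.~Theorem.}\textit{Let $\U$ be an extension of a base theory $\B$
that codes finite sets. The following are equivalent.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{$\U$ defines satisfaction.}

\item[\textbf{(b)}] \textit{Some restricted subtheory of $\U$ is an extension
of $\B$ and has a minorant.}
\end{enumerate}

\noindent\textit{If $\B$ is inductive, these are also equivalent to:}

\begin{enumerate}
\item[\textbf{(c)}] \textit{Some restricted subtheory of $\U$ is an extension
of $\B$.}
\end{enumerate}

\noindent\textbf{Proof.}~For inductive $\B$, (b) and (c) are equivalent by the
last sentence of Definition 2.1.5. The sentences of Definition 2.1.4(c) have
bounded complexity, so they can be added to the subtheory in (b). Theorem 4.2
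then gives (a).

Now suppose $S$ witnesses (a). For each $\cL_{\B}$-formula $\varphi$ let
\[
S_{\varphi}:=\exists s\in\mathsf{D}\,\Bigl(S(\gn{\varphi},s)\wedge
\bigwedge_{v_{i}\text{ free in }\varphi}(s)_{i}=v_{i}\Bigr).
\]
These formulae have bounded complexity, since numerals are terms, and $\U$
proves $S_{\varphi}\leftrightarrow\varphi^{\mathsf{D}}$ for arguments in
$\mathsf{D}$. Let $\U_{0}$ consist of the closure axioms for $\mathsf{D}$, the
sentences $S_{\sigma}$ for the axioms $\sigma$ of $\B$, and the universal
closures over $\mathsf{D}$ of
\[
S_{\alpha}\leftrightarrow\alpha,\qquad
S_{\lnot\varphi}\leftrightarrow\lnot S_{\varphi},\qquad
S_{\varphi\vee\psi}\leftrightarrow S_{\varphi}\vee S_{\psi},\qquad
S_{\exists v\varphi}\leftrightarrow\exists v\in\mathsf{D}\ S_{\varphi},
\]
where $\alpha$ is atomic. Then $\U_{0}$ is a restricted subtheory of $\U$. By
induction on $\varphi$, it too proves
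$S_{\varphi}\leftrightarrow\varphi^{\mathsf{D}}$ for arguments in $\mathsf{D}$.
Hence it is an extension of $\B$.

Let $Y_{e}$ be the class of $y\in\mathsf{D}\cap\mathsf{N}$ such that
$\exists s\in\mathsf{D}\,(S(e,s)\wedge(s)_{0}=y)$. Let $J(x)$ say that
$x\in\mathsf{D}\cap\mathsf{N}$, and that $x$ belongs to every $Y_{e}$ that
contains $0$ and is closed under successor. Then $\U_{0}\vdash J(n)$ for each
$n\in\omega$. If $\iota(v_{0})$ is progressive, then taking $e=\gn{\iota}$
shows that $\U_{0}\vdash\forall x\,(J(x)\rightarrow\iota^{\mathsf{D}}(x))$. So
$J$ is a minorant for $\U_{0}$.\done

\heading{5.~THE CASE OF ARITHMETIC}

In this section the base theory is $\EA$ or $\PA$, and we suppress the
superscript $\mathsf{D}$. Let $\mathrm{Pr}$ be the usual provability predicate
of $\EA$. The \textit{local reflection scheme} consists of the sentences
$\mathrm{Pr}(\gn{\sigma})\rightarrow\sigma$, where $\sigma$ is an arithmetical
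sentence. It is provable in $\PA$, and is much weaker than $\PA$. Kreisel and
L\'{e}vy \cite{KL} showed that no consistent finite arithmetical extension of
$\EA$ proves it. Our first application describes what happens in larger
languages.

\entry{5.1.~Theorem.}\textit{Let $\U$ be a recursively enumerable restricted
extension of $\EA$ that codes finite sets. If $\U$ proves the local reflection
scheme, then $\U$ defines satisfaction.}\medskip

\noindent\textbf{Proof.}~Fix a $\Delta_{0}$-formula $\delta(e,x)$ such that
$W=\{e\in\omega:\mathbb{N}\models\exists x\,\delta(e,x)\}$ is not recursive. By
passing to least witnesses we may assume that, provably in $\EA$, each $e$ has
at most one witness $x$. For $e\in\omega\setminus W$ let
\[
\U_{e}:=\U+\exists x\,\delta(e,x),\qquad
J_{e}(y):=\exists x\,\bigl(\delta(e,x)\wedge y\leq x\bigr).
\]

We claim that $J_{e}$ is a minorant for $\U_{e}$. Since $\EA$ refutes
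$\delta(e,n)$ for each $n\in\omega$, $\U_{e}$ proves each $J_{e}(n)$. Let
$\iota$ be progressive. Then so is $\iota'(x):=\forall y\leq x\ \iota(y)$. A
proof of $\iota'$ at the numeral of $x$ is obtained by $x$ applications of the
successor step, and its size is elementary in $x$. Hence
$\EA\vdash\forall x\,\mathrm{Pr}(\gn{\iota'(\dot{x})})$. Together with provable
$\Sigma_{1}$-completeness, this gives
\[
\EA\vdash\exists x\,\delta(e,x)\rightarrow
\mathrm{Pr}\bigl(\gn{\exists x\,(\delta(e,x)\wedge\iota'(x))}\bigr).
\]
By local reflection and the uniqueness of the witness, $\U_{e}$ proves
$\forall y\,(J_{e}(y)\rightarrow\iota(y))$. This establishes the claim.

Since $e$ enters only as a numeral, a single $k$ bounds the complexity of all
the $\U_{e}$ and $J_{e}$. Let $\beta$ be any uniform Tarski biconditional for
$S_{k}$. By Theorem 4.2, $\U_{e}\vdash\beta$ for all $e\notin W$. Thus the
recursively enumerable theory $\U+\lnot\beta$ refutes $\exists x\,\delta(e,x)$
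for all $e\notin W$, and it proves this sentence for all $e\in W$. As $W$ is
not recursive, $\U+\lnot\beta$ is inconsistent.\done

We next turn to models. Part (a) below shows that approximate correctness
properties of the kind studied in \cite{Enayat} are present in every finite
axiomatization of $\PA$. Part (b) is an analogue, for all such axiomatizations,
of Lachlan's theorem \cite{Lachlan} that a nonstandard model with a full
satisfaction class is recursively saturated.

\entry{5.2.~Corollary.}\textit{Let $\U$ be a restricted extension of $\PA$ that
codes finite sets, and let $\cA$ be a model of $\U$ with base part $\cM$.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{$\cA$ defines an initial segment $I\supseteq\omega$
of $\cM$ and a satisfaction class $S$ on $I$ with the following properties. A
disjunction with code in $I$ is satisfied by $s$ iff one of its disjuncts is,
and every sentence that has a $\PA$-proof with code in $I$ is satisfied. The
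definitions have no parameters and do not depend on $\cA$.}

\item[\textbf{(b)}] \textit{If $\cM$ is not recursively saturated, then the
standard cut and the actual Tarskian satisfaction relation of $\cM$ are
definable in $\cA$ with parameters.}
\end{enumerate}

\noindent\textbf{Proof.}~Let $S$ be given by Corollary 4.3. For (a), let $I$
consist of those $n$ such that $\Comp(S,n)$ holds and the two stated properties
hold for disjunctions and proofs with codes at most $n$. This is a definable
initial segment, and it includes $\omega$ by the biconditionals.

For (b), let $\{\varphi_{i}(v_{0},b):i\in\omega\}$ be a recursive type that is
finitely satisfiable in $\cM$ but omitted, and represent
$i\mapsto\gn{\varphi_{i}(v_{0},v_{1})}$ in $\PA$. The formula
\[
\exists s\,\bigl((s)_{1}=b\wedge\forall i\leq n\ S(\gn{\varphi_{i}},s)\bigr)
\]
holds of $n\in M$ iff $n$ is standard. The restriction of $S$ to standard
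formulae is the Tarskian satisfaction relation.\done

Predicative classes and inductive satisfaction classes are the two traditional
means of obtaining induction for all formulae at once. The next theorem says
that one of them is always available. We use the following standard facts
\cite{HP,Simpson}. The theory $\mathrm{I}\Sigma_{1}$ in the language with an
extra predicate $X$ is finitely axiomatizable, and it has a universal
$\Sigma_{1}$-formula, whose extension we call the \textit{jump} of $X$. The
$\Delta_{1}$-definable sets of a model of this theory form a model of
$\mathsf{RCA}_{0}$. Finally, $\mathsf{RCA}_{0}$ with
$\Sigma_{1}^{0}$-comprehension is $\ACA$, which proves induction for
arithmetical formulae with set parameters.

\entry{5.3.~Theorem.}\textit{Let $\U$, $\cA$, and $\cM$ be as in Corollary 5.2.
Then at least one of the following holds.}

\begin{enumerate}
\item[\textbf{(a)}] \textit{There is a family $\mathfrak{X}$ of subsets of $M$,
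uniformly definable in $\cA$, with $(\cM,\mathfrak{X})\models\ACA$.}

\item[\textbf{(b)}] \textit{$\cM$ is nonstandard, and some inductive
satisfaction class on $\cM$ is definable in $\cA$ with parameters.}
\end{enumerate}

\noindent\textbf{Proof.}~Let $S$ be given by Corollary 4.3, and let
$\tau_{i}(v_{0})$ be the canonical formula that defines the $i$-th jump of the
empty set. The map $i\mapsto\gn{\tau_{i}}$ is primitive recursive, so for every
$i\in M$ we can put
\[
H_{i}=\{(s)_{0}:s\in M\text{ and }S(\gn{\tau_{i}},s)\}.
\]
Let $\mathfrak{X}_{i}$ be the family of sets that are $\Delta_{1}$-definable
with parameters in $(\cM,H_{i})$. Let $K$ consist of those $d\in M$ such that
the following hold for every $i\leq d$:

\begin{enumerate}
\item $(\cM,H_{i})\models\mathrm{I}\Sigma_{1}$, and $H_{i+1}$ is the jump of
$H_{i}$.

\item $H_{j}\in\mathfrak{X}_{i}$ for all $j\leq i$.

\item Some $X\in\mathfrak{X}_{i}$, viewed as a set of pairs, satisfies
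$\Comp(X,i)$.
\end{enumerate}

\noindent By the facts just recalled, $K$ is an $\cA$-definable initial
segment, and the families $\mathfrak{X}_{i}$ for $i\in K$ are uniformly
definable. Moreover $\omega\subseteq K$. Indeed, for standard $i$ the set
$H_{i}$ is the $i$-th jump as defined in $\cM$, which gives (1) and (2). The
relation $X_{i}$ of Remark 2.2.3 involves only formulae with at most $i$
quantifiers, so it belongs to $\mathfrak{X}_{i}$ by Post's theorem in $\PA$.

Let $K'$ be any nonempty subset of $K$ that is closed under successor. By (1)
and (2), the $\mathfrak{X}_{i}$ with $i\in K'$ form a chain of models of
$\mathsf{RCA}_{0}$. A set that is $\Sigma_{1}$ in members of $\mathfrak{X}_{i}$
is $\Sigma_{1}$ in $H_{i}$, and so belongs to $\mathfrak{X}_{i+1}$. Hence the
union of the chain satisfies $\ACA$.

If $K$ has no last element, take $K'=K$ to obtain (a). Otherwise its last
element $d$ is nonstandard. Put $c=\lfloor d/2\rfloor$ and
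$K'=\{c+n:n\in\omega\}$. By (3), some $X\in\mathfrak{X}_{c}$ satisfies
$\Comp(X,c)$. This $X$ is definable in $\cA$, and it is inductive because it
belongs to an expansion of $\cM$ to $\ACA$. This gives (b).\done

\entry{5.4.~Corollary.}\textit{Let $X\subseteq\omega$. Some first order
sentence true in $(\mathbb{N},X)$ logically implies $\PA$ iff
$\mathrm{Th}(\mathbb{N})$ is arithmetical in $X$.}\medskip

\noindent\textbf{Proof.}~The direction from left to right follows from
Corollary 4.3. Conversely, if $\mathrm{Th}(\mathbb{N})$ is arithmetical in $X$,
then some formula $S$ defines the satisfaction relation of $\mathbb{N}$ in
$(\mathbb{N},X)$. Take the conjunction of a finite axiomatization of $\EA$, the
sentence $\forall n\,\Comp(S,n)$, and the sentence saying that all induction
axioms are satisfied in the sense of $S$.\done

\heading{6.~LIMITS OF THE RESULTS}

When an extension has new objects, Theorem 3.3 still applies whether or not
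finite sets are coded. However, the definitions that it provides may use more
and more variables. We show that this can prevent them from being combined into
one formula.

\entry{6.1.~Theorem.}\textit{There is a finitely axiomatized extension of
$\PA$, in the sense of Definition 2.1.4(b), with a model $\cA$ whose base part
is $\mathbb{N}$, such that every subset of $\mathbb{N}$ definable in $\cA$ with
parameters is arithmetical. In particular, $\cA$ does not define
$\mathrm{Th}(\mathbb{N})$.}\medskip

\noindent\textbf{Proof.}~Use a relational language with binary symbols $E$ and
$H$, unary symbols $X$ and $\mathsf{D}$, and ternary symbols for the graphs of
addition and multiplication. The axioms say the following.

\begin{itemize}
\item $E$ is an equivalence relation, and $\mathsf{D}$ is one of its classes.

\item The ternary relations hold only within classes, and each class is a model
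of $\mathrm{I}\Sigma_{1}$ in the language with $X$.

\item $H$ is the graph of a function that maps each class $C$ isomorphically,
with respect to addition and multiplication, onto a class $C'$, and it carries
the jump of $X\cap C$ onto $X\cap C'$.
\end{itemize}

\noindent The symbols of the base language are then introduced on $\mathsf{D}$
by explicit definitions. In any model, pull $X$ back to $\mathsf{D}$ along the
$n$-th iterate of $H$, for $n\in\omega$. Each of the resulting sets satisfies
$\mathrm{I}\Sigma_{1}$, and the next one is its jump. As in the proof of
Theorem 5.3, they generate an expansion of the base part to $\ACA$. So our
finite theory is an extension of $\PA$.

Let $\cA$ have universe $\omega\times\omega$. Its classes are the sets
$\{n\}\times\omega$, the $n$-th of which is a copy of $\mathbb{N}$ with the
$n$-th jump of the empty set. Let $H$ send $(n,x)$ to $(n+1,x)$, and let
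$\mathsf{D}=\{0\}\times\omega$.

Gaifman's locality theorem \cite{Gaifman} implies that every formula of a
relational language is equivalent, for some $r$, to a Boolean combination of
sentences and of formulae relativized to the $r$-neighborhood of their free
variables. Here two elements are adjacent if they occur together in a tuple of
some basic relation. In $\cA$, adjacent elements lie in the same class or in
consecutive classes. Thus, given a formula and its parameters, there is $m$
such that all the relevant neighborhoods of the parameters and of the elements
of $\mathsf{D}$ lie in the first $m$ classes. The sentences have fixed truth
values, and the substructure formed by these $m$ classes is arithmetical. So
the formula defines an arithmetical subset of $\mathsf{D}$.\done

\entry{6.2.~Remark.}The other hypotheses are also needed, and the conclusion
cannot be strengthened in the two obvious ways.

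\begin{enumerate}
\item[\textbf{(a)}] The language of a restricted theory must be finite. If one
adds a predicate for every arithmetical formula, then $\PA$ acquires a
definitional extension with $\forall\exists$-axioms. By Tarski's theorem, this
extension does not define satisfaction.

\item[\textbf{(b)}] In Theorem 5.1 the theory must be recursively enumerable.
The true arithmetical theory
$\EA+\{\lnot\mathrm{Pr}(\gn{\sigma}):\EA\nvdash\sigma\}$ is restricted and
proves the local reflection scheme.

\item[\textbf{(c)}] One cannot ask for a \textit{full} satisfaction class, nor
for an \textit{inductive} one. Every model of $\PA$ expands to a model of the
finitely axiomatized theory $\ACA$, whereas a nonstandard model with a
satisfaction class of either kind is recursively saturated \cite{Lachlan},
\cite[Chapter 15]{Kaye}.
\end{enumerate}

\entry{6.3.~Question.}Let $\B$ be a recursively enumerable arithmetical theory
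that contains $\EA$ and has no consistent finitely axiomatized extension in its
own language. Must every finitely axiomatized theory that contains $\B$ define
satisfaction? By Theorem 5.1 the answer is positive when $\B$ proves the local
reflection scheme.

\end{document}
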